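\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\ent}{Ent}

\title{Sharp uniqueness thresholds for continuity equations with nonlinear diffusion and nonlocal drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study nonlinear diffusion equations and systems on the torus, with a drift which may be nonlocal and need not be a gradient. We first prove existence for bounded drifts and arbitrary initial probability measures. For the diffusion $\Delta\rho^m$, $m>1$, we then determine how much H\"older regularity of the drift makes distributional solutions unique. In dimension at least two, the critical exponent is $(1-2/m)_+$ for a prescribed drift, $\min\{1,(m-2)_+\}$ for a drift which is Lipschitz in $\rho$ for $W_1$, and $1$ for a drift which is Lipschitz in $\rho$ for $W_2$. Uniqueness holds at the critical exponent. Below it, we construct counterexamples with potential drifts.
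\end{abstract}

\textbf{MS Classification:} 35K65, 35A02, 35Q84.

\section{Introduction}

The equation
\[\partial_t\rho=\Delta P(\rho)-\dive(\rho V[\rho])\]
describes a population which spreads under its own pressure while being carried by a velocity field depending on its whole distribution. If $V$ is not a gradient, or if several species interact asymmetrically, it has in general no Wasserstein gradient flow structure. Carlier and Laborde \cite{cl} asked whether an existence and uniqueness theory survives in this situation, and they built one for regular drifts. Their existence theorems require data of finite energy, and either a potential drift whose divergence has a one-sided bound or a Lipschitz drift (see also \cite{cl2}). Their uniqueness theorem concerns drifts which are Lipschitz in space and $W_2$-Lipschitz in $\rho$, and solutions whose velocities satisfy an integrability condition.

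\smallskip

Existence has since been obtained for much rougher prescribed drifts, when $P(\rho)=\rho^m$, by Kim and Zhang \cite{kz} and by Hwang, Kang and Kim \cite{hkk}; measure data are considered in \cite{hkkp}. Less is known about uniqueness. For linear diffusion very irregular interactions are allowed, see Carrillo, Salmaniw and Skrzeczkowski \cite{css}. For degenerate diffusion, the $H^{-1}$, duality and Wasserstein methods \cite{bs,brb,kz,hkk} use a derivative of the drift. Otto's $L^1$ method \cite{otto} does not, but it is naturally limited to $m\le2$ and to a prescribed drift. In this direction, Kim and Zhang prove a contraction between strong solutions when $V\in L^p$ and $m<1+2/p$, and they leave open the uniqueness of weak solutions for drifts which are not $C^1$. Fehrman and Gess \cite{fg} treat fluxes $\rho^{m/2}g$ with $g\in L^2$, which covers prescribed bounded drifts and data of finite entropy when $m\le2$.

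\smallskip

Our aim is to find where the theory of \cite{cl} actually stops. For existence, we show that a bounded drift depending continuously on $\rho$ is enough, for any initial probability measure. Our main result concerns uniqueness for $P(\rho)=\rho^m$, $m>1$, among all distributional solutions. For drifts bounded in $C^{0,\alpha}$, $0\le\alpha\le1$, it holds for every drift and every initial measure \emph{if and only if} the following condition is met.
\begin{center}
\begin{tabular}{l|c|c}
dependence of $V$ on $\rho$ & $d\ge2$ & $d=1$\\ \hline
none & $\alpha\ge 1-2/m$ & always\\
Lipschitz for $W_1$ & $\alpha\ge\min\{1,m-2\}$ & always\\
Lipschitz for $W_2$ & $\alpha=1$ & $\alpha=1$
\end{tabular}
\end{center}
In particular, bounded interaction kernels give a well-posed problem for $m\le2$, and in dimension $d\ge2$ for no larger $m$. To our knowledge, the thresholds, the nonlocal uniqueness results for $\alpha<1$ and $m>1$, and the counterexamples are new. The positive part of the last line is essentially that of \cite{cl}, without the integrability condition.

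The exponents can be guessed as follows. A $C^{0,\alpha}$ drift confines, at scale $\ell$, densities up to $\ell^{(1+\alpha)/(m-1)}$, and it renews them in a time $\ell^{1-\alpha}$. A fixed amount of mass can thus be passed through arbitrarily low densities when $(1+\alpha)/(m-1)<1-\alpha$, that is, when $\alpha<1-2/m$. A perturbation of size $\ell^\alpha$ can divert this flux, and the effect exceeds the cause when $\alpha<m-2$.

\smallskip

Section \ref{sec-res} contains the assumptions and the statements. Existence is proved in Section \ref{sec-ex} and uniqueness in Section \ref{sec-un}. Section \ref{sec-sys} extends both to systems, and Section \ref{sec-non} constructs the counterexamples.

\section{Bounded drifts and the uniqueness thresholds}\label{sec-res}

Let $\PP$ be the set of probability measures on $\T^d=\R^d/\mathbb Z^d$, with the Wasserstein distances $W_1\le W_2$. We write $\|\cdot\|_p$ for the $L^p(\T^d)$ norm, and $\|\cdot\|_1$ also for the total variation. By convention $C^{0,0}=L^\infty$. We consider
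\begin{equation}\label{eq}
\partial_t\rho=\Delta P(\rho)-\dive(\rho V[t,\rho_t])\ \text{ in }(0,T)\times\T^d,\qquad \rho|_{t=0}=\rho_0\in\PP.
\end{equation}
The function $P$ is continuous and strictly increasing on $\R_+$, with $P(0)=0$ and, for some $C_0>0$,
\begin{equation}\label{hP}
r/C_0-C_0\le P(r)\le C_0(1+r)^{C_0}.
\end{equation}
We set $F(r)=\int_0^rP$. As for the drift, we assume that $\int V[t,\rho]\cdot\xi$ is a Borel function of $(t,\rho)\in[0,T]\times\PP$ for each $\xi\in L^1$, and that
\begin{equation}\label{hV}
\|V[t,\rho]\|_\infty\le R,\qquad \rho\mapsto V[t,\rho]\ \text{ is continuous from }\PP\cap L^2\text{ to }L^\infty,
\end{equation}
where $\PP\cap L^2$ carries the $L^2$ norm and $L^\infty$ the weak star topology.

A \emph{weak solution} is a narrowly continuous curve $t\in[0,T]\mapsto\rho_t\in\PP$ starting from $\rho_0$, such that $\rho_t$ has a density for a.e.\ $t$, $P(\rho)\in L^1((s,T)\times\T^d)$ for every $s>0$, and \eqref{eq} holds in the sense of distributions.

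\begin{thm}\label{thm-ex}
Assume \eqref{hP}--\eqref{hV}. For every $\rho_0\in\PP$, problem \eqref{eq} has a weak solution, with $P(\rho)\in L^1((0,T)\times\T^d)$ and $P(\rho)\in L^2(s,T;H^1)$ for every $s>0$. If $F(\rho_0)\in L^1$, the upper bound in \eqref{hP} is not needed and one can take $s=0$.
\end{thm}

This contains Theorems 2.1 and 5.3 of \cite{cl}, where $P$ is denoted by $F'$. For uniqueness we take $P(r)=r^m$ and assume, for some $\alpha\in[0,1]$,
\begin{equation}\label{hH}
\sup_{t,\rho}\|V[t,\rho]\|_{C^{0,\alpha}}<+\infty.
\end{equation}
Given a distance $\mathsf d$ on $\PP$, we say that $V$ is $\mathsf d$-Lipschitz if
\[\|V[t,\rho]-V[t,\nu]\|_\infty\le C\,\mathsf d(\rho,\nu)\quad\text{for all }t,\rho,\nu.\]

\begin{thm}\label{thm-un}
Let $P(r)=r^m$ with $m\ge1$, and assume \eqref{hV}--\eqref{hH}. For every $\rho_0\in\PP$, problem \eqref{eq} has exactly one weak solution in each of the following cases:
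\begin{enumerate}
\item[(i)] $V$ does not depend on $\rho$, and $\alpha\ge1-2/m$ or $d=1$;
\item[(ii)] $V$ is $W_1$-Lipschitz, and $\alpha\ge\min\{1,m-2\}$ or $d=1$;
\item[(iii)] $V$ is $W_2$-Lipschitz and $\alpha=1$.
\end{enumerate}
If $m<3$ and $\alpha\ge m-2$, it suffices that $V$ be Lipschitz for the total variation, and any two weak solutions then satisfy $\|\rho_t-\nu_t\|_1\le C\|\rho_0-\nu_0\|_1$.
\end{thm}

The last statement applies, when $m\le2$, to $V[t,\rho]=\int B(t,\cdot,y)\,d\rho(y)$ with any bounded Borel kernel $B$. None of the conditions on $\alpha$ can be relaxed:

\begin{thm}\label{thm-non}
Let $P(r)=r^m$ with $m>1$, and $\alpha\in[0,1)$. In each of the following cases, there is a drift of the indicated form, satisfying \eqref{hV}--\eqref{hH}, for which \eqref{eq} has two distinct weak solutions with the same continuous initial datum.
\begin{enumerate}
\item[(i)] $d\ge2$, $\alpha<1-2/m$, and $V=\nabla U(t,x)$. If $d\ge3$, one can instead take an autonomous field $V=V(x)$.
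\item[(ii)] $d\ge2$, $\alpha<m-2$, and $V[t,\rho]=\nabla\big(U(t,\cdot)+\int G(t,\cdot,y)\,d\rho(y)\big)$, where $G$ has bounded derivatives of all orders in $(x,y)$.
\item[(iii)] $d\ge1$, and $V[\rho]=\nabla U[\rho]$ is autonomous and $W_2$-Lipschitz.
\end{enumerate}
\end{thm}

We do not determine the thresholds for $P$ other than a power, nor for $W_2$-Lipschitz drifts when $m=1$. Nor do we claim that (ii), or (i) when $d=2$, stays sharp among autonomous drifts.

\section{Existence proof}\label{sec-ex}

Below, $c$ and $C$ are positive constants which may change from line to line. We use the following form of the chain rule of Alt and Luckhaus \cite{al}. Let $u\in L^2((s,T)\times\T^d)$ be scalar or vector valued, with $\partial_tu=\dive J$ and $J\in L^2$. Let $H$ be convex and $C^1$, with $H(u)\in L^1$ and $DH(u)\in L^2(s,T;H^1)$. Then, in the sense of distributions,
\begin{equation}\label{chain}
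\frac d{dt}\int H(u)=-\int\nabla(DH(u))\cdot J.
\end{equation}
Indeed, $H(u_{t+h})-H(u_t)$ lies between $DH(u_t)(u_{t+h}-u_t)$ and $DH(u_{t+h})(u_{t+h}-u_t)$, and the difference quotients of $u$ converge in $L^2(H^{-1})$.

\subsection{A priori estimates}

\begin{lem}\label{lem-est}
Let $\rho$ be a weak solution with a drift $V(t,x)$ bounded by $R$, such that $P(\rho)\in L^2(s,T;H^1)$ for every $s>0$. There are $\gamma,\eta,C>0$, depending only on $d,T,R,C_0$, such that
\begin{gather}
\operatorname*{ess\,sup}_{t\in(s,T)}\int F(\rho_t)+\int_s^T\|P(\rho)\|_{H^1}^2\le Cs^{-\gamma},\label{est1}\\
\int_0^T\big\|(1+P(\rho))^{\frac{1-\eps}2}\big\|_{H^1}^2\le C_\eps\quad(0<\eps<1),\qquad \int_0^T\!\!\int P(\rho)^{1+\eta}\le C.\label{est2}
\end{gather}
\end{lem}

\begin{proof}
Let $-\Delta\psi=\rho-1$ and $y=\|\nabla\psi\|_2^2$, so that
\[\tfrac12y'=-\int(\rho-1)P(\rho)+\int\rho V\cdot\nabla\psi.\]
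Sobolev's inequality and interpolation between $L^1$ and $L^2$ give $\sqrt y\le C\|\rho\|_2^\theta$ for some $\theta\in(0,1)$. Since $(r-1)P(r)\ge c(rP(r)+r^2)-C$, Young's inequality yields
\begin{equation}\label{ode}
y'+c\,y^{1/\theta}+c\int\rho P(\rho)\le C.
\end{equation}
Hence $y(s)$, and then $\int_s^T\!\int\rho P(\rho)$, are at most $Cs^{-\theta/(1-\theta)}$. Next, \eqref{chain} gives
\begin{equation}\label{energy}
\frac d{dt}\int F(\rho)+\frac12\int|\nabla P(\rho)|^2\le\frac{R^2}2\int\rho^2.
\end{equation}
As $F(r)\le rP(r)$, we can start \eqref{energy} at a time in $(s/2,s)$ at which $\int F(\rho)\le Cs^{-1/(1-\theta)}$. This proves \eqref{est1}: Poincar\'e's inequality applies because $\rho_t\le2$ on a set of measure at least $1/2$.

For \eqref{est2} we follow Boccardo and Gallou\"et \cite{bg} and use \eqref{chain} with $H(0)=0$ and $H'=1-(1+P)^{-\eps}$. Since $0\le H(r)\le r$ and $r^2/(1+P(r))\le Cr$, we get $\int_0^T\!\int(1+P(\rho))^{-1-\eps}|\nabla P(\rho)|^2\le C_\eps$, hence the first bound. Choose $p>1$ with $H^1\subset L^{2p}$, and let $p'$ be its conjugate exponent. By H\"older's inequality, $\int_0^T\!\int(1+P(\rho))^{1-\eps}(1+\rho)^{1/p'}\le C_\eps$. The second bound follows from \eqref{hP} if $\eps<1/(C_0p')$.
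\end{proof}

\subsection{Passing to the limit}\label{sec-lim}

Choose $P^n\to P$ locally uniformly, smooth with positive derivative on $(0,\infty)$, vanishing at $0$ and satisfying \eqref{hP} uniformly. For $P(r)=r^m$, take $P^n=P$. Let $\rho_0^n=(1-\frac1n)\rho_0*\omega_n+\frac1n$, where $\omega_n$ is a mollifier. Put $\rho^n_t=\rho^n_0$ for $t\le0$. Let $V^n$ be the space-time mollification, at scale $1/n$, of $V[t,\rho^n_{t-2/n}]$ extended by zero outside $[0,T]$. Thanks to the delay, the problem
\[\partial_t\rho^n=\Delta P^n(\rho^n)-\dive(\rho^nV^n)\]
can be solved on successive intervals of length $1/n$. On each of them the drift is given and smooth, and the maximum principle keeps $\rho^n$ between two positive constants. The solution is therefore classical \cite{lsu}, and Lemma \ref{lem-est} applies uniformly in $n$.

By \eqref{est2}, the curves $\rho^n$ are equicontinuous on $[0,T]$ for the narrow topology. Along a subsequence they converge uniformly to a curve $\rho$ starting from $\rho_0$. Fix $s>0$. Since $r^2\le C(1+F(r))$, the sequence is bounded in $L^\infty(s,T;L^2)$, so it converges in $L^2(s,T;H^{-1})$. The functions $\arctan P^n(\rho^n)$ are bounded in $L^2(s,T;H^1)$, and $\arctan P^n(\rho)$ converges strongly in $L^2$. Consequently
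\[\int_s^T\!\!\int\big(\arctan P^n(\rho^n)-\arctan P^n(\rho)\big)(\rho^n-\rho)\to0.\]
The integrand is nonnegative and $P$ is strictly increasing, so $\rho^n\to\rho$ a.e.\ along a subsequence. By \eqref{est2}, $P^n(\rho^n)\to P(\rho)$ in $L^1((0,T)\times\T^d)$.

Moreover, $\rho^n\le C(1+P^n(\rho^n))$ is bounded in $L^2(s,T;L^q)$ for some $q>2$. By interpolation it is bounded in a space-time Lebesgue space of exponent larger than $2$, so $\rho^n\to\rho$ in $L^2((s,T)\times\T^d)$. The delayed functions converge as well. By \eqref{hV}, $V^n$ converges weakly star to $V[t,\rho_t]$, and we can pass to the limit in the equation.

If $F(\rho_0)\in L^1$, choose $P^n$ so close to $P$ on $[0,\max\rho_0^n]$ that the initial energies are bounded. Then \eqref{energy} and Gronwall's lemma bound $P^n(\rho^n)$ in $L^2(0,T;H^1)$, which replaces \eqref{est2}. Theorem \ref{thm-ex} is proved.

\section{Uniqueness}\label{sec-un}

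From now on $P(r)=r^m$ with $m\ge1$. Until the end of the proof we freeze the drifts: $\rho$ and $\nu$ are weak solutions with given fields $V(t,x)$ and $W(t,x)$, both bounded by $R$.

\subsection{Two preliminary results}

\begin{lem}\label{lem-reg}
Every weak solution belongs to $C((0,T];L^{m+1})$ and satisfies $\rho^m\in L^2(s,T;H^1)$ for every $s>0$.
\end{lem}

\begin{proof}
Denote spatial mollification by a superscript $\eps$. We have $(\rho^m)^\eps\ge(\rho^\eps)^m$ and $|(\rho V)^\eps|\le R\rho^\eps$. The computation leading to \eqref{ode}, applied to $\rho^\eps$, gives
\[y_\eps'+c\,y_\eps^{1/\theta}+c\int(\rho^\eps)^{m+1}\le C+2\int\rho^m.\]
The right side is integrable away from $t=0$. Thus $y_\eps(s)$ is bounded uniformly in $\eps$, and $\rho\in L^{m+1}((s,T)\times\T^d)$ for every $s>0$. In particular $\rho V\in L^2$ there.

Pick $s$ with $\rho_s\in L^{m+1}$. On the distributions of mean one in $H^{-1}$, the convex functional $\mathcal F(u)=\frac1{m+1}\int|u|^{m+1}$ has subdifferential $-\Delta(|u|^{m-1}u)$. By \cite[Theorem 3.6]{brezis}, a subdifferential flow with an $L^2$ forcing and a datum of finite energy has an $H^1$ solution, along which the energy is continuous. We get $u\in H^1(s,T;H^{-1})$ with
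\[\partial_tu=\Delta(|u|^{m-1}u)-\dive(\rho V),\qquad u_s=\rho_s,\]
such that $|u|^{m-1}u\in L^2(s,T;H^1)$ and $u\in C([s,T];L^{m+1})$. Mollifying the equation for $\rho-u$ and passing to the limit gives
\[\|\rho_t-u_t\|^2_{\dot H^{-1}}=-2\int_s^t\!\!\int(\rho-u)(\rho^m-|u|^{m-1}u)\le0,\]
so $\rho=u$.
\end{proof}

Lemma \ref{lem-est} therefore applies to every weak solution. With $\ent(\rho)=\int\rho\log\rho$, Jensen's inequality and \eqref{est1} give
\begin{equation}\label{ent}
0\le\ent(\rho_t)\le\frac1m\log\int\rho_t^{m+1}\le C\log(2T/t).
\end{equation}

The next inequality is what allows us to reach the critical exponents. It is a variant of Mironescu's theorem \cite{mir} that $u\mapsto|u|^\sigma$ maps $W^{1,p}$ into $W^{\sigma,p/\sigma}$.

\begin{lem}\label{lem-key}
Let $0<\sigma<1$, and let $u\in H^1(\T^d)$ be nonnegative with $u^\sigma\in W^{1,1}$. Then
\[\Big|\int V\cdot\nabla u^\sigma\Big|\le C\|V\|_{C^{0,1-\sigma}}\|\nabla u\|_2^\sigma.\]
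\end{lem}

\begin{proof}
Let $z=u^\sigma$. We have $\int V\cdot\nabla z=-2\int_0^\infty\!\int\Delta e^{t\Delta}V\cdot\nabla e^{t\Delta}z$, and $\|\Delta e^{t\Delta}V\|_\infty\le Ct^{-(1+\sigma)/2}\|V\|_{C^{0,1-\sigma}}$. The heat kernel $G_t$ of $\R^d$ satisfies $\int\nabla G_t=0$ and $\int_0^\infty t^{-(1+\sigma)/2}|\nabla G_t(h)|\,dt=C|h|^{-d-\sigma}$. It is thus enough to bound
\[\int_{\R^d}\frac{\|z(\cdot+h)-z\|_1}{|h|^{d+\sigma}}\,dh=2\int_{\T^d}\int_{\R^d}\frac{(z(x)-z(x+h))_+}{|h|^{d+\sigma}}\,dh\,dx.\]
The last numerator vanishes if $u(x)=0$. Otherwise it is at most $u(x)^\sigma$ and at most $u(x)^{\sigma-1}|u(x+h)-u(x)|$. Let $g$ be the maximal function of $|\nabla u|$. For a.e.\ $x$ and all $r$, the mean of $|u(x+h)-u(x)|$ over $|h|<r$ is at most $Crg(x)$. Splitting at $|h|=r$, we bound the inner integral by $C(u^{\sigma-1}g\,r^{1-\sigma}+u^\sigma r^{-\sigma})$, which is $Cg^\sigma$ for $r=u/g$. Finally $\int g^\sigma\le C\|\nabla u\|_2^\sigma$.
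\end{proof}

\subsection{Comparing two weak solutions}

We regularize $\max(\rho,\nu)$ as in Otto's method \cite{otto}, but through a one-homogeneous function, so that the transport terms cancel. For $0<\lambda\le1/2$, let $f$ be the mollification of $\max(r,1)$ by an even kernel supported in $[-\lambda,\lambda]$, so that $0\le f''\le C/\lambda$. Set $M(a,b)=bf(a/b)$ and $M(a,0)=a$. This function is convex, and
\[\max(a,b)\le M(a,b)\le\max(a,b)+\lambda b.\]
With $r=a/b$, its partial derivatives $M_a=f'(r)$ and $M_b=f(r)-rf'(r)$ lie in $[0,1]$. They vanish for $a\le b/2$ and for $b\le2a/3$ respectively.

\begin{lem}\label{lem-max}
Let $\beta\in C^2(\R_+)$ be convex, with $\beta'(0)=0$, $\beta'\le1$, and $\beta''$ compactly supported in $(0,\infty)$. Write $M=M(\rho,\nu)$, $J_\rho=\nabla\rho^m-\rho V$, $J_\nu=\nabla\nu^m-\nu W$ and $A=\{\beta'(M)>0,\ |\rho-\nu|\le\lambda\nu\}$. Then for $0<s<t$,
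\begin{multline*}
\int\beta(M)\Big|_s^t+\int_s^t\!\!\int\beta''(M)\nabla M\cdot(M_aJ_\rho+M_bJ_\nu)\\
\le C(m)\int_s^t\!\!\int_A\Big(\lambda\,\nu^{-m}|\nabla\nu^m|^2+\lambda^{-1}\nu^{2-m}|V-W|^2\Big).
\end{multline*}
\end{lem}

\begin{proof}
The function $H=\beta\circ M$ is convex with bounded Hessian. Moreover $\partial_aDH$ vanishes for small $a$, and $\partial_bDH$ vanishes for small $b$. So $DH$ is a $C^1$ and Lipschitz function of $(a^m,b^m)$, and \eqref{chain} applies. With $r=\rho/\nu$ we have $\nabla M_a=f''(r)\nabla r$ and $\nabla M_b=-rf''(r)\nabla r$. The left side therefore equals $-\int_s^t\!\int\beta'(M)f''(r)\nabla r\cdot(J_\rho-rJ_\nu)$. Now
\[J_\rho-rJ_\nu=mr^{m-1}\nu^m\nabla r+(r^m-r)\nabla\nu^m-r\nu(V-W),\]
and $|r^m-r|\le C\lambda$ where $f''(r)\ne0$. Young's inequality concludes the proof.
\end{proof}

Our first application deals with measure data, which are treated in the absence of a drift by Pierre \cite{pierre}.

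\begin{lem}\label{lem-init}
If $\rho_0=\nu_0$, then $\|\rho_t-\nu_t\|_1\to0$ as $t\to0$.
\end{lem}

\begin{proof}
Let $S_t$ be the semigroup of $\partial_tu=\Delta u^m$ on probability densities. It is a contraction in $L^1$ and, by \cite{ow}, for $W_2$. Let $s$ be small and $\lambda=s^{1/(m+1)}$. Choose a mollifier $\omega$ such that $u_s=(1-\lambda)\rho_s*\omega+\lambda$ satisfies $\|u_s-\rho_s\|_1\le3\lambda$. The solution $u_t=S_{t-s}u_s$ is smooth and $u\ge\lambda$. By \eqref{ent},
\[\int_s^{2s}\!\!\int u^{-m}|\nabla u^m|^2\le m\ent(u_s)\le C\log(2T/s),\qquad\int u_t^{2-m}\le\lambda^{1-m}.\]
Apply Lemma \ref{lem-max} to $\rho$ and $u$, with $\beta(r)=r$ for $r\ge\lambda$. Since $\int\max(\rho,u)=1+\frac12\|\rho-u\|_1$, we obtain, with $\eta=1/(m+2)$,
\[\|\rho_{2s}-S_s\rho_s\|_1\le C\lambda\log(2T/s)+C\lambda^{-m}s\le Cs^\eta.\]
Summing over dyadic times and using the $L^1$ contraction gives $\|\rho_t-S_{t-s}\rho_s\|_1\le Ct^\eta$ for all $s=2^{-k}t$. The same holds for $\nu$. As $k\to\infty$, $W_2(S_{t-s}\rho_s,S_{t-s}\nu_s)\le W_2(\rho_s,\nu_s)\to0$. By lower semicontinuity of the total variation, $\|\rho_t-\nu_t\|_1\le2Ct^\eta$.
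\end{proof}

The second application is uniqueness for a prescribed drift. As in \cite{fg}, the point is that the entropy dissipation rules out a defect at the vacuum.

\begin{lem}\label{lem-loc}
If $V=W\in L^\infty(0,T;C^{0,\alpha})$ with $\alpha=(1-2/m)_+$, then $\|\rho_t-\nu_t\|_1$ is nonincreasing on $(0,T]$. In particular, $\rho_0=\nu_0$ implies $\rho=\nu$.
\end{lem}

\begin{proof}
Let $\lambda\to0$ in Lemma \ref{lem-max}, with $\beta$ fixed. On $A$, $\nu$ is bounded from below, so the right side tends to zero. On the left side we use dominated convergence. Indeed, $\rho\ge c$ wherever $\beta''(M)M_a\neq0$, and similarly for $\nu$, while on $\{\rho=\nu\}$ the gradients agree a.e.\ and $M_a+M_b\to1$. With $u=\max(\rho,\nu)$, we get
\[\int\beta(u)\Big|_s^t\le\int_s^t\!\!\int\beta''(u)\nabla u\cdot(uV-\nabla u^m).\]
By approximation, we may take $\beta(0)=0$ and $\beta''(r)=\mathbf 1_{(\kappa,1)}(r)/(r|\log\kappa|)$ with $0<\kappa<1$. Setting $z=\min\{\max\{u,\kappa\},1\}$, this gives
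\[\int\beta(u)\Big|_s^t\le\frac1{|\log\kappa|}\int_s^t\Big(\int V\cdot\nabla z-\frac4m\|\nabla z^{m/2}\|_2^2\Big).\]
If $m\le2$, then $\int V\cdot\nabla z\le C\|\nabla z^{m/2}\|_2$ because $z\le1$. If $m>2$, Lemma \ref{lem-key} gives $\int V\cdot\nabla z\le C\|\nabla z^{m/2}\|_2^{2/m}$. In both cases the right side is at most $C/|\log\kappa|$. As $\kappa\to0$, we have $0\le\beta(r)\le r$ and $\beta(r)\to r$, so $\int u_t\le\int u_s$. The last assertion follows from Lemma \ref{lem-init}.
\end{proof}

\subsection{Dependence on the drift}

\begin{lem}\label{lem-stab}
Let $b=W-V$.
\begin{enumerate}
\item[(a)] If $m<3$ and $V,W\in L^\infty(0,T;C^{0,(m-2)_+})$, then
\[\|\rho_t-\nu_t\|_1\le\|\rho_0-\nu_0\|_1+C\Big(\int_0^t\tau^{-1/2}\|b_\tau\|_\infty^2\,d\tau\Big)^{1/2}.\]
\item[(b)] If $V,W\in L^\infty(0,T;C^{0,1})$ and $\rho_0=\nu_0$, then $W_2(\rho_t,\nu_t)\le C\int_0^t\|b\|_\infty$.
\item[(c)] If $d=1$, $m>1$ and $\rho_0=\nu_0$, then $\int_0^T\|\nu\|_\infty<\infty$ and $W_1(\rho_t,\nu_t)\le\int_0^t\|\nu\|_\infty\|b\|_\infty$.
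\end{enumerate}
\end{lem}

\begin{proof}
{\bf Step 1:} Linearization. In cases (a) and (b), Lemma \ref{lem-loc} shows that $\rho$ and $\nu$ are the limits of the classical approximations of Section \ref{sec-lim}. By lower semicontinuity, we may assume that the drifts are smooth and that the data are smooth and positive. For $\theta\in[0,1]$, consider the solution with drift $V+\theta b$ and datum $(1-\theta)\rho_0+\theta\nu_0$. In Steps 1--3 we denote this solution and its drift simply by $\rho$ and $V$. Given a smooth $\phi_t$, solve backwards
\[\partial_\tau\phi+m\rho^{m-1}\Delta\phi+V\cdot\nabla\phi=0\quad\text{on }(0,t).\]
This is the adjoint of the linearized equation, so
\begin{equation}\label{dual}
\int\phi_t\,\partial_\theta\rho_t=\int\phi_0(\nu_0-\rho_0)+\int_0^t\!\!\int\rho\,b\cdot\nabla\phi.
\end{equation}

{\bf Step 2:} Proof of (a). Let $|\phi_t|\le1$, so that $|\phi|\le1$. Set $\sigma=\min\{1,3-m\}$ and $q=m-1+\sigma=\min\{m,2\}$. Integrating by parts,
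\begin{multline}\label{ident}
\frac d{d\tau}\int\rho^\sigma\phi^2=2m\int\rho^q|\nabla\phi|^2+2m(m-1)\int\rho^{q-1}\phi\,\nabla\rho\cdot\nabla\phi\\
+m\sigma(1-\sigma)\int\rho^{q-2}\phi^2|\nabla\rho|^2-(1-\sigma)\int V\cdot\nabla(\rho^\sigma\phi^2).
\end{multline}
We claim that
\begin{equation}\label{fisher}
\int_0^T\tau^{1/2}\int\rho^{q-2}|\nabla\rho|^2\le C.
\end{equation}
If $m\le2$, then $\int\rho^{2-m}\le1$, and hence $\frac d{d\tau}\ent(\rho)+\frac m2\int\rho^{m-2}|\nabla\rho|^2\le C$. We multiply by $\tau^{1/2}$ and use \eqref{ent}. If $2<m<3$, then \eqref{ident} with $\phi\equiv1$ and Lemma \ref{lem-key} give $c\|\nabla\rho\|_2^2\le\frac d{d\tau}\int\rho^\sigma+C$, and $0\le\int\rho^\sigma\le1$. This proves \eqref{fisher}.

The last term of \eqref{ident} vanishes if $m\le2$. Otherwise $q=2$, and Lemma \ref{lem-key} applied to $u=\rho|\phi|^{2/\sigma}$ bounds this term by $C(\|\nabla\rho\|_2+\|\rho\nabla\phi\|_2)^\sigma$. In both cases,
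\[\int\rho^q|\nabla\phi|^2\le\frac d{d\tau}\int\rho^\sigma\phi^2+C\int\rho^{q-2}|\nabla\rho|^2+C.\]
Together with \eqref{fisher}, this gives $\int_0^t\tau^{1/2}\int\rho^q|\nabla\phi|^2\le C$. Since $\int\rho^{2-q}\le1$, the Cauchy--Schwarz inequality in \eqref{dual} bounds $\|\partial_\theta\rho_t\|_1$ by the right side of (a). We conclude by integrating in $\theta$.

{\bf Step 3:} Proof of (b). We use the Eulerian computation of Otto and Westdickenberg \cite{ow}:
\[\frac12\frac d{d\tau}\int\rho|\nabla\phi|^2=\int\rho^m\big(|D^2\phi|^2+(m-1)(\Delta\phi)^2\big)-\int\rho\,\nabla\phi\cdot DV\,\nabla\phi.\]
It implies $\|\nabla\phi_\tau\|_{L^2(\rho_\tau)}\le C\|\nabla\phi_t\|_{L^2(\rho_t)}$ for $\tau\le t$. By \eqref{dual} and the Benamou--Brenier formula, the curve $\theta\mapsto\rho_t$ has $W_2$-speed at most $C\int_0^t\|b\|_\infty$.

{\bf Step 4:} Proof of (c). The bound on $\nu$ is \eqref{est2} with $m(1-\eps)=1$. Fix $s>0$, let $w_s(x)=\int_0^x(\rho_s-\nu_s)$, and set $w_t=w_s+\int_s^t(J_\rho-J_\nu)$. The function $w$ is periodic, bounded and in $H^1((s,T)\times\T)$, with
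\[\partial_xw=\rho-\nu,\qquad\partial_tw=\partial_x(\rho^m-\nu^m)-V\partial_xw+\nu b.\]
Let $k(t)=\eps(t-s)+\int_s^t\|\nu b\|_\infty$ and $E=\exp(\Lambda(\pm w-k))$. As $(\rho-\nu)(\rho^m-\nu^m)\ge|\rho-\nu|^{m+1}$,
\[\frac1\Lambda\frac d{dt}\int E\le\int E\big(R|\partial_xw|-\eps-\Lambda|\partial_xw|^{m+1}\big)\le0\]
for all large $\Lambda$. Letting $\Lambda\to\infty$ and then $\eps\to0$ gives
\[W_1(\rho_t,\nu_t)\le\|w_t\|_\infty\le\|\rho_s-\nu_s\|_1+\int_s^t\|\nu b\|_\infty.\]
We let $s\to0$ and use Lemma \ref{lem-init}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-un}]
Existence is given by Theorem \ref{thm-ex}. Case (i) follows from Lemma \ref{lem-loc} and Lemma \ref{lem-stab}(c). For (ii) and (iii), let $\rho,\nu$ be two solutions with the same datum, and let $y(t)$ be their distance, for $W_1$ and $W_2$ respectively. We apply Lemma \ref{lem-stab} to the drifts $V[t,\rho_t]$ and $V[t,\nu_t]$, for which $\|b_t\|_\infty\le Cy(t)$. One of (a), (b), (c) applies in each case. Since $W_1\le W_2$ and $W_1\le C\|\cdot\|_1$, it gives $y(t)\le\omega(t)\sup_{[0,t]}y$ with $\omega(t)\to0$ as $t\to0$. The solutions thus agree near $t=0$. The set of times at which they agree is closed, and the argument can be restarted from any of them, so $\rho=\nu$. The last statement follows by squaring (a) and using Gronwall's lemma.
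\end{proof}

\begin{rem}
Lemma \ref{lem-key} was used only to bound $\int V\cdot\nabla z$ from above, for functions $z\ge0$ with $\int z\le1$. In (i), and in the last statement of Theorem \ref{thm-un}, the H\"older condition can therefore be replaced by $\dive V\ge-C$. This is the assumption made in \cite[Theorem 2.1]{cl}.
\end{rem}

\section{Extension to systems}\label{sec-sys}

Consider $l$ species $\rho=(\rho_1,\dots,\rho_l)$ evolving by
\begin{equation}\label{sys}
\partial_t\rho_i=\Delta P_i(\rho_i)-\dive(\rho_iV_i[t,\rho_t]),\qquad i=1,\dots,l.
\end{equation}
Hypotheses \eqref{hV} and \eqref{hH} are now understood on $\PP^l$, and distances on $\PP^l$ are sums over the components.

\begin{thm}
If each pair $(P_i,V_i)$ satisfies \eqref{hP}--\eqref{hV}, then \eqref{sys} has a weak solution for every datum in $\PP^l$. Let moreover $P_i(r)=r^{m_i}$ with $m_i\ge1$, and let $V_i$ satisfy \eqref{hH} with exponent $\alpha_i$. The solution is unique if every species satisfies condition (ii) of Theorem \ref{thm-un}, or every species satisfies (iii), or every species satisfies the conditions of its last statement.
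\end{thm}

\begin{proof}
The delay in Section \ref{sec-lim} decouples the equations, and the estimates only use the bound on the drift. Each component thus converges as before. For uniqueness, apply Lemma \ref{lem-stab} to each component and add the inequalities.
\end{proof}

\section{Non-uniqueness}\label{sec-non}

We now prove Theorem \ref{thm-non}. We may assume $\alpha>0$, and we take $T=1$ to lighten the notation. Self-similar constructions go back, for the linear continuity equation, to Aizenman \cite{aiz} and Depauw \cite{dep}, and the passage of a positive flux through a negligible set is central in the work of Alberti, Bianchini and Crippa \cite{abc}. Here the drift must also balance the pressure
\[\pi(\varrho)=\frac m{m-1}\varrho^{m-1},\qquad\varrho\nabla\pi(\varrho)=\nabla\varrho^m,\]
and this is what restricts the exponents. We often use the fact that the H\"older norm of a sum of functions with disjoint supports is at most twice the supremum of their norms.

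\subsection{Elementary motions}

Fix an integer $n\ge2$ with $n(m-1)\ge2$, and let $h(x)=c_n(1-x^2)_+^n$ have integral one. A \emph{blob} is a positive multiple of a function $\prod_jh((x_j-a_j)/r_j)$. A \emph{motion} in an open box $Q$ is a pair $(\varrho,\Phi)$, defined on a compact time interval and compactly supported in $Q$, such that:
\begin{itemize}
\item $\varrho\ge0$, $\partial_t\varrho+\dive(\varrho\nabla\Phi)=0$, and $\Phi=0$ near both ends of the interval;
\item $\pi(\varrho)$ is $C^{1,1}$ in $(t,x)$, and $\nabla\Phi$ is uniformly $C^{0,\alpha}$ in $x$ and Lipschitz in $t$.
\end{itemize}
Then $\varrho$ solves our equation with the drift $\nabla(\Phi+\pi(\varrho))$. Motions can be concatenated, reversed, and run at any speed. Let $\zeta:[0,1]\to[0,1]$ be smooth, equal to $1$ near $0$ and to $0$ near $1$.

\begin{lem}\label{lem-move}
(a) A blob supported in $Q$ can be split, by a motion in $Q$, into two blobs of equal mass with disjoint supports.

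(b) Let $d\ge2$. Two finite lists of blobs with the same masses, each having disjoint supports in $Q$, are joined by a motion in $Q$ along which the blobs remain blobs with disjoint supports.
\end{lem}

\begin{proof}
(b) Shrink the blobs, move their centres along smooth paths without collision, which is possible because $d\ge2$, and dilate them again. Near each blob, $\Phi$ is a quadratic polynomial, which we cut off.

(a) We act on the first variable only, so it suffices to split $h$ with a velocity $v(t,x)$, $x\in\R$. We then take $\Phi=\chi\int_0^{x_1}v$ for a cutoff $\chi$. Let
\[h_1(x)=h(2x-1)+h(2x+1)=c_n(4|x|(1-|x|))_+^n,\qquad g=\eps h+(1-\eps)h_1,\]
where $\eps=\zeta(t)^p$ and $p\ge\max\{2n,n/(1-\alpha)\}$ is an integer. Thus $|\dot\eps|\le C\eps^{1-1/p}$ and $|\ddot\eps|\le C\eps^{1-2/p}$. The continuity equation holds with $gv=-\dot\eps\int_0^x(h-h_1)$. On $[0,1]$ this integral is a polynomial divisible by $x(1-x)^{n+1}$. Hence, for some polynomial $q$,
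\[v=-\dot\eps\,\frac{x(1-x)q(x)}{\eps(1+x)^n+(1-\eps)(4x)^n}\quad\text{on }[0,1].\]
We extend $v$ as an odd function vanishing for $|x|\ge1$, and set $v=0$ when $\eps=0$. The denominator is at least $(\eps+x^n)/2$, so
\[|v|\le C\eps^{\frac1n-\frac1p},\qquad|\partial_xv|\le C\eps^{-\frac1p},\qquad|\partial_tv|\le C\eps^{\frac1n-\frac2p}.\]
By interpolation, $v$ is bounded in $C^{0,\alpha}$, and it is Lipschitz in time. Jensen's inequality and $h_1\le4^nh$ give $|Dg|\le Cg^{1-1/n}$ and $|D^2g|\le Cg^{1-2/n}$, where $D$ acts on $(t,x)$. Since $n(m-1)\ge2$, it follows that $\pi(g)\in C^{1,1}$.

It remains to separate the two halves of $h_1$. Translate them by $\pm s(t)$, where $s=s_0\zeta(1-t)^p$ and $s_0>0$ is small, using $v=\dot s\max\{-1,\min\{x/s,1\}\}$. The H\"older seminorm of $v$ is at most $C|\dot s|s^{-\alpha}\le C$, and $|\partial_tv|\le|\ddot s|+\dot s^2/s\le C$.
\end{proof}

\subsection{A prescribed drift}\label{sec-self}

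Let $d\ge2$ and $Q=(0,1)^d$. Fix a blob $B^0$ of mass one supported in $(0,1/2)^d$, and set $B^-=B^0$ and $B^+=B^0(\cdot-e_2/2)$. Given $\gamma\in(0,1)$ and a large integer $i$, put
\[L=2^i,\quad J=2^{\lfloor\gamma i\rfloor},\quad N=JL^d,\quad\ell=\frac1{2L},\quad\tau=\frac1{2J+1},\quad\delta=\frac1{N\ell^d}.\]
Thus $\ell\asymp L^{-1}$ and $\tau\asymp\delta\asymp L^{-\gamma}$, with constants independent of $L$. We call \emph{slabs} the $J$ time intervals $((2j-1)\tau,2j\tau)$, and we cut $(0,1/2)^d$ into $L^d$ cubes of side $\ell$. A \emph{cell} is the product of a slab and one of these cubes. For each of the $N$ cells $c$, let $t_c$ be its initial time. Let $B_c^0,B_c^\pm$ be the copies of $\delta B^0,\delta B^\pm$ rescaled to its cube; they have mass $1/N$.

\smallskip

{\bf Step 1:} The pattern. Using Lemma \ref{lem-move}, we arrange the following evolution on $(0,1)\times Q$.
\begin{itemize}
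\item Before the first slab, $B^0$ is split into $N$ blobs of mass $1/N$.
\item Before each slab, $L^d$ of them are brought to the positions $B_c^0$ of the cells of this slab. All other blobs present are stored in $(5/8,7/8)^d$.
\item At time $t_c$, the blob $B^0_c$ is removed. During the slab, $\Phi=0$. At time $t_c+\tau$, both $B_c^+$ and $B_c^-$ are added.
\item After the last slab, the $N$ blobs of each sign are merged pairwise, by reversed splittings, into $B^+$ and $B^-$.
\end{itemize}
Let $\varrho^0,\varrho^+,\varrho^-$ be the densities of the three families, which have disjoint supports, and let $\Phi$ be the potential. Extend them by zero outside $(0,1)\times Q$. With $\boldsymbol\delta_t$ the Dirac mass in time, $\varrho=\varrho^0+\varrho^\pm$ satisfies
\begin{equation}\label{pattern}
\partial_t\varrho+\dive(\varrho\nabla\Phi)=\boldsymbol\delta_0B^0-\boldsymbol\delta_1B^\pm-\sum_c\big(\boldsymbol\delta_{t_c}B_c^0-\boldsymbol\delta_{t_c+\tau}B_c^\pm\big).
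\end{equation}

{\bf Step 2:} Iteration. Insert a rescaled copy of the pattern in each cell, and repeat. Generation $k$ consists of $N^k$ cells of side $\ell^k$ and duration $\tau^k$. In these cells, densities are multiplied by $\delta^k$ and potentials by $(\ell^2/\tau)^k$. Let $\varrho_k^*$, $*\in\{0,+,-\}$, and $\Phi_k$ be the sums over generation $k$, generation $0$ being the pattern itself. At a given time, all the $\varrho_k^*$ have disjoint supports, and $\Phi_k$ vanishes near the support of $\varrho_j^*$ for $j\ne k$. With $C$ independent of $k$ and $t$,
\begin{equation}\label{norms}
\|\nabla\Phi_k\|_{C^{0,\alpha}}\le C\Big(\frac{\ell^{1-\alpha}}\tau\Big)^k,\qquad\|\nabla\pi(\varrho_k^*)\|_{C^{0,\alpha}}\le C\Big(\frac{\delta^{m-1}}{\ell^{1+\alpha}}\Big)^k.
\end{equation}

Assume now $\alpha<1-2/m$. We can choose $\frac{1+\alpha}{m-1}<\gamma<1-\alpha$, and then $L$ so large that $\delta$ and both ratios in \eqref{norms} are smaller than one. Set
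\[\rho^\pm=\sum_k(\varrho_k^0+\varrho_k^\pm),\qquad\bar\Phi=\sum_k\Phi_k,\qquad\Pi=\sum_{k,*}\pi(\varrho_k^*),\qquad U=\bar\Phi+\Pi.\]
Then $\nabla U$ is bounded in $C^{0,\alpha}$. The functions $\rho^\pm$ are continuous, since the jumps of the partial sums tend uniformly to zero, and $\rho^\pm\nabla\Pi=\nabla(\rho^\pm)^m$.

Sum the rescaled identities \eqref{pattern} over the generations $k<K$. The sources cancel, except for $\boldsymbol\delta_0B^0-\boldsymbol\delta_1B^\pm$ and one term for each cell of generation $K$. This term is a difference of two measures of mass $N^{-K}$ carried by the closure of the cell. Against a smooth test function, these terms contribute $O(\tau^K+\ell^K)$ in total. Letting $K\to\infty$, we find that $\rho^\pm$ is transported by $\nabla\bar\Phi$ from $B^0$ to $B^\pm$. So $\rho^+$ and $\rho^-$ are two distinct solutions with the drift $\nabla U$ and the datum $B^0$.

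\smallskip

{\bf Step 3:} An autonomous drift. Let $d\ge3$ and perform the construction in dimension $d-1$. We first check that $\nabla_x\bar\Phi$ and $\nabla_{t,x}\Pi$ are $C^{0,\alpha}$ jointly in $(t,x)$. Let $\Xi=\zeta(t)\pi(B^0)+(1-\zeta(t))(\pi(B^+)+\pi(B^-))$. Let $\Xi_c$ be the copy of $\delta^{m-1}\Xi$ in the cell $c$, extended by zero. The function $\Psi=\sum_*\pi(\varrho^*)-\Xi+\sum_c\Xi_c$ is $C^{1,1}$ and, like $\Phi$, compactly supported in $(0,1)\times Q$. Moreover $\Pi-\Xi$ is the sum of the rescaled copies of $\Psi$ over all generations. Since $\tau>\ell$, these copies and those of $\Phi$ obey the bounds \eqref{norms} in $(t,x)$, which proves the claim.

Write points of $\T^d$ as $(x,z)$ with $z\in[0,1]$, and regard $\rho^\pm,\bar\Phi,\Pi$ as functions on $\T^d$ through $t=t(z)=1-|2z-1|$. They do not depend on $t$ near $t=0$ and $t=1$, where $\bar\Phi$ vanishes. The field
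\[V=\big(t'(z)\nabla_x\bar\Phi,\,1\big)+\nabla_{x,z}\Pi\]
is thus in $C^{0,\alpha}(\T^d)$, and $\rho^\pm$ are stationary solutions of mass one. On the other hand, $\rho^0=\min(\rho^+,\rho^-)=\sum_k\varrho^0_k$ is not stationary. Indeed, its net flux through a slice $\{z=\mathrm{const}\}$ is $1$ near $z=0$ and $0$ near $z=1/2$.

Apply the approximation of Section \ref{sec-lim}, where the normalization of the mass plays no role, to the data $\rho^0,\rho^+,\rho^-$. By the classical comparison principle, the limit solutions satisfy $u^0\le\min(u^+,u^-)$. If we had $u^+=\rho^+$ and $u^-=\rho^-$, conservation of mass would force $u^0=\rho^0$, a contradiction. So one of the data $\rho^\pm$ has two solutions. This completes the proof of (i).

\subsection{A smooth interaction kernel}\label{sec-ker}

The proofs of (ii) and (iii) use a chain of amplifiers. An \emph{amplifier} is a pair of solutions $\rho^\pm$ of equal mass, with drifts $\nabla U^\pm$, all compactly supported in $(-2,2)^d$. They are stationary for $t\le0$ and for $t\ge1$, and the two solutions and their drifts coincide for $t\le0$.

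Suppose we are given a sequence of amplifiers whose masses and whose $C^{0,\alpha}$ drift norms are bounded. We rescale the $j$-th one, $j\ge1$, by a symmetry of the equation:
\[\rho\mapsto\Big(\frac{r_j^2}{t_j}\Big)^{\frac1{m-1}}\rho\Big(\frac{t-t_j}{t_j},\frac{x-x_j}{r_j}\Big),\qquad U\mapsto\frac{r_j^2}{t_j}\,U\Big(\frac{t-t_j}{t_j},\frac{x-x_j}{r_j}\Big),\]
where $t_j=2^{-j}$ and $r_j=r^j$. For $r$ small, we have $r_j^{1-\alpha}\le t_j$ and $r_j\le t_j^2$, the total mass is less than one, and the cubes $x_j+r_j(-2,2)^d$ can be placed disjointly in $(0,1/2)^d$. We add up all these stages, together with a blob in $(1/2,1)^d$ which carries the missing mass and is held by its own pressure gradient. This gives two solutions on $\T^d$ with the same continuous datum and with drifts bounded in $C^{0,\alpha}$. For $t\in(t_j,2t_j)$, stage $j$ is running, stage $j+1$ is over, and the stages of index less than $j$ have not started.

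For (ii) we also need a standard Bernstein estimate.

\begin{lem}\label{lem-free}
If $\pi(\varrho_0)\in C^{1,1}(\T^d)$ and $|D^2\pi(\varrho_0)|\le\Lambda$, then $\partial_t\varrho=\Delta\varrho^m$ has a continuous solution on $[0,c/\Lambda]$ with $|D^2\pi(\varrho)|\le2\Lambda$ and $\varrho\le C\varrho_0$. Its time reversal is a solution with the drift $2\nabla\pi(\varrho)$.
\end{lem}

\begin{proof}
By approximation, assume that $p=\pi(\varrho)$ is smooth and positive. It solves $\partial_tp=(m-1)p\Delta p+|\nabla p|^2$. Let $w=|D^2p|^2$ and $\Lambda(t)=\max\sqrt w$. Positivity gives $|\nabla p|^2\le2\Lambda(t)p$. Differentiating the equation twice,
\[\partial_tw-(m-1)p\Delta w\le-2(m-1)p|D^3p|^2+C\Lambda(t)|\nabla p||D^3p|+C\Lambda(t)^3\le C\Lambda(t)^3.\]
Hence $\Lambda'\le C\Lambda^2$, and $|\partial_tp|\le C\Lambda(t)p$. The last assertion is immediate.
\end{proof}

Let $d\ge2$ and $\alpha<\min\{1,m-2\}$. In the construction of Section \ref{sec-self}, choose now $\max\{0,3-m\}<\gamma<1-\alpha$. Let $\mu=L^{-\eta}$, with $0<\eta<1-\gamma$ so close to $1-\gamma$ that $(m-1)(\eta+\gamma)+\gamma>2$. For $L$ large, $\ell\le1/8$ and
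\begin{equation}\label{param}
\ell^{1-\alpha}<\tau,\qquad(\mu\delta)^{m-1}\tau<\ell^2,\qquad\ell/\tau<\mu<1.
\end{equation}

{\bf Step 1:} The amplifier. Given a large $K$, keep only the generations $k<K$ and multiply all densities by $\mu^K$. Outside the time intervals of the cells of generation $K$, let
\[\rho^\pm=\mu^K\sum_{k<K}(\varrho_k^0+\varrho_k^\pm),\qquad U^+=U^-=\sum_{k<K}\Big(\Phi_k+\sum_*\pi(\mu^K\varrho_k^*)\Big),\]
with stationary extensions for $t\le0$ and $t\ge1$. By \eqref{norms} and \eqref{param}, generation $k$ contributes at most $C(\ell^{1-\alpha}/\tau)^k$ to the $C^{0,\alpha}$ norm of the drift.

Let $I$ be the time interval of a cell of generation $K$. At its beginning, each cube $c$ of generation $K$ contains the blob $\mu^KB_c^0$. All other blobs are stored, at distance at least $\ell^{K-1}/8\ge\ell^K$ from these cubes. The pressure of a blob of generation $k\le K$ has a Hessian bounded by
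\[\Lambda_k=C\mu^{K(m-1)}(\delta^{m-1}\ell^{-2})^k.\]
By \eqref{param}, $\max_{k\le K}\Lambda_k\tau^K\to0$ as $K\to\infty$. So Lemma \ref{lem-free} applies to every blob on $I$, and the free evolution does not enlarge its support.

During the first half of $I$, all blobs evolve freely, up to the following three successive translations, of equal durations.
\begin{enumerate}
\item The solution $\rho^-$ has no drift, while $\rho^+$ is translated as a whole by $\ell^Ke_1/2$. The blob of each cube $c$ is then in the left half of the cube for $\rho^-$, and in the right half for $\rho^+$.
\item Both solutions have the same gradient drift. It is supported in the right halves of the cubes, and equals a constant multiple of $e_2$ on the region swept by the blobs of $\rho^+$ there, which it translates by $\ell^Ke_2/2$. It does not meet any other blob, and its $C^{0,\alpha}$ norm is at most $C(\ell^{1-\alpha}/\tau)^K$.
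\item The solution $\rho^-$ has no drift, while $\rho^+$ is translated back by $-\ell^Ke_1/2$.
\end{enumerate}
The stored blobs are now back in place, and the blob of $\rho^\pm$ in the cube $c$ lies on the support of $B_c^\pm$. During the second half of $I$ we reverse the free evolutions. For this we use, for both solutions, twice the gradient of the sum of the reversed pressures of all stored blobs and of both blobs $\mu^KB_c^\pm$ of each cube. Their supports are disjoint, and generation $k$ contributes at most $C\Lambda_k\ell^{k(1-\alpha)}\le C(\ell^{1-\alpha}/\tau)^k$ to the $C^{0,\alpha}$ norm. At the end of $I$, the stored blobs are restored and $\rho^\pm$ contains $\mu^KB_c^\pm$, as the pattern requires.

We have built amplifiers whose drifts are bounded in $C^{0,\alpha}$ uniformly in $K$, whose final states are $\mu^KB^\pm$, and such that
\[U^+-U^-=a(t)\chi(x),\qquad|a|\le C(\ell/\tau)^K.\]
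Here $a$ vanishes outside $[0,1]$, and $\chi\in C_c^\infty((-2,2)^d)$ is a fixed function equal to $x_1$ on $[-1,3/2]^d$.

\smallskip

{\bf Step 2:} The feedback. Chain the amplifiers of depths $K_j=K_0+j^2$, with $K_0$ large. For $t\in(t_j,2t_j)$ we have $U^+-U^-=a_j(t)\chi_j(x)$, where $\chi_j$ is the rescaled $\chi$ and $|a_j|\le C(\ell/\tau)^{K_j}$. Fix $\psi\in C_c^\infty(Q)$ equal to $1$ on the support of $B^+$ and to $0$ on that of $B^-$. Let $\psi_{j+1}$ be its copy in the cube of stage $j+1$. As this stage is over,
\[\int\psi_{j+1}\rho_t^-=0,\qquad w_j:=\int\psi_{j+1}\rho_t^+\ge r^{Cj}\mu^{K_{j+1}}.\]
Define $G(t,x,y)=a_j(t)\chi_j(x)\psi_{j+1}(y)/w_j$ for $t\in(t_j,2t_j)$. Its $C^k$ norm in $(x,y)$ is at most $C_kr^{-C_kj}(\ell/\tau)^{K_j}\mu^{-K_{j+1}}$. This is bounded in $j$, because $\ell/\tau<\mu$. Finally,
\[U^-_t+\int G(t,\cdot,y)\rho_t^\pm(y)\,dy=U_t^\pm.\]
So $\rho^+$ and $\rho^-$ solve the same nonlocal equation, and (ii) is proved.

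\subsection{A $W_2$-Lipschitz drift}

It suffices to prove (iii) for $d=1$. In higher dimensions, we take functions of $x_1$ and let the drift depend on the first marginal of $\rho$. The mechanism is that moving a mass $e$ between two separated blobs costs $\sqrt e$ in $W_2$.

Let $(g,\Phi)$ be the splitting of $h$ in Lemma \ref{lem-move}(a), run during $[1/2,1]$ and stationary at other times. The function $X(t,x)=\int_0^xg$ is $C^{1,1}$ and is transported by $\partial_x\Phi$. Take $\xi\in C_c^\infty((-1/2,1/2))$ with $\xi(0)=1$, and a smooth $\omega(t)$ equal to $0$ for $t\le0$ and to $1$ for $t\ge1/2$. For small $e>0$, set
\begin{gather*}
\rho^-=g,\qquad\rho^+=g\big(1+e\,\omega\,\xi'(X)\big),\\
U^-=\Phi+\pi(g),\qquad U^+=\Phi+\pi(\rho^+)-e\,\dot\omega\,\chi\int_0^x\frac{\xi(X)}{\rho^+},
\end{gather*}
where $\chi\in C_c^\infty((-2,2))$ equals $1$ on $[-1,1]$. The last term is smooth, since $g=h$ is bounded from below on the support of $\dot\omega\,\xi(X)$. Writing $\rho^+=\partial_x(X+e\omega\xi(X))$, one sees that $\rho^\pm$ are solutions with drifts $V^\pm=\partial_xU^\pm$. Moreover $\pi(\rho^+)-\pi(g)=O(e)$ in $C^{1,1}$. So $V^\pm$ are uniformly $C^{0,\alpha}$ in $x$ and Lipschitz in $t$, and $\|V^+-V^-\|_\infty\le Ce$. For $t\ge1$, the left one of the two separated components has mass $1/2$ for $\rho^-$ and $1/2+e$ for $\rho^+$.

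Chain these amplifiers with $e_j=e_0\exp(-j^2)$. The drifts remain Lipschitz in time because $r_j\le t_j^2$. For $t\in[t_j,2t_j]$ we have $\|V_t^+-V_t^-\|_\infty\le Ce_j$. The excess mass of stage $j+1$ must travel a distance at least $cr_{j+1}$, so $W_2^2(\rho_t^+,\rho_t^-)\ge r^{Cj}e_{j+1}$. Therefore
\[\|V_t^+-V_t^-\|_\infty\le CW_2(\rho_t^+,\rho_t^-)\quad\text{for all }t\in[0,1].\]

To remove the dependence on time, let the additional blob move at a small constant speed inside $(1/2,1)$. Then $|t-s|\le CW_2(\rho_t^a,\rho_s^b)$ for all signs $a,b$. Also $W_2(\rho_t^b,\rho_s^b)\le C|t-s|$, since the transport velocities are bounded. By the triangle inequality, there is $\Lambda$ such that $\|V_t^a-V_s^b\|_\infty\le\Lambda W_2(\rho_t^a,\rho_s^b)$. We now use McShane's extension formula:
\[\tilde V[\rho](x)=\inf_{t,a}\big\{V_t^a(x)+\Lambda W_2(\rho,\rho_t^a)\big\},\qquad V[\rho]=\tilde V[\rho]-\int\tilde V[\rho].\]
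This drift is bounded in $C^{0,\alpha}$ and $W_2$-Lipschitz. It has mean zero, so it is the derivative of a periodic potential. Since $V_t^\pm$ also have mean zero, $V[\rho_t^\pm]=V_t^\pm$. Both $\rho^+$ and $\rho^-$ thus solve \eqref{eq}, and the proof of Theorem \ref{thm-non} is complete.

\end{document}
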